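\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Odd cycle transversals and fractional colourings]{Odd cycle transversals and fractional colourings of planar graphs of given odd girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The odd girth of a graph is the length of its shortest odd cycle. We prove that every vertex-weighted planar graph of odd girth at least $2k+3$ can be made bipartite by deleting vertices carrying at most a $1/(2k+1)$ fraction of the weight, even when two prescribed vertices are left out of the total. It follows that such a graph on $n$ vertices has fractional chromatic number at most $(2k+1)n/(kn+1)$, which is less than $2+1/k$. For every $k$, both bounds are attained for infinitely many $n$. This proves the fractional relaxation of a conjecture of Naserasr, and hence that of the Jaeger--Zhang conjecture. For $k=1$ it gives the optimal bound $3-3/(n+1)$ for triangle-free planar graphs. We also determine the best constant in Thomassen's max-cut problem for $3$-connected triangle-free cubic planar graphs.
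\end{abstract}

\maketitle

\section{Introduction}

An \emph{odd cycle (vertex) transversal} of a graph $G$ is a set $U$ of vertices such that $G-U$ is bipartite. A small transversal yields a large independent set, namely the larger colour class of $G-U$. Faria, Klein and Stehl\'ik~\cite{FKS12} found sharp bounds on both parameters for fullerene graphs, by estimating the size of a packing of $T$-cuts around the twelve odd faces. We answer the same two questions for all planar graphs of given odd girth, with arbitrary weights on the vertices. The weighted form of the independence problem asks for the \emph{fractional chromatic number} $\chi_f$.

Gr\"otzsch~\cite{Gro59} proved that triangle-free planar graphs are $3$-colourable. Steinberg and Tovey~\cite{StTo93} showed that such a graph on $n$ vertices has an independent set of size at least $(n+1)/3$, which matches a construction of Jones~\cite{Jon85}. Dvo\v r\'ak, Sereni and Volec~\cite{DSV15} proved that $\chi_f\le 3-3/(3n+1)$ for these graphs, and obtained the optimal bound $3-3/(n+1)$ when the maximum degree is at most four.

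The fractional chromatic number of planar graphs of larger girth was investigated by Pirnazar and Ullman~\cite{PiUl02}. Upper bounds have usually come from homomorphisms. By a theorem of Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ13}, planar graphs of odd girth at least $6k+1$ map to the cycle $C_{2k+1}$, and so satisfy $\chi_f\le 2+1/k$. The Jaeger--Zhang conjecture~\cite{Jae84,Zha02} would lower $6k+1$ to $4k+1$. Dvo\v r\'ak, \v Skrekovski and Valla~\cite{DSV08} showed that planar graphs of odd girth at least $9$ map to the Petersen graph, and so satisfy $\chi_f\le5/2$. Naserasr~\cite{Nas13} conjectured that planar graphs of odd girth at least $2k+3$ map to the Kneser graph $K(2k+1,k)$, which would give $\chi_f\le2+1/k$ already at that odd girth. We prove this inequality. It is a consequence of our main result, which concerns transversals.

\begin{theorem}\label{thm:main}
Let $k\ge1$, let $G$ be a planar graph of odd girth at least $2k+3$, and let $w\colon V(G)\to\mathbb R_{\ge0}$. For any two distinct vertices $s$ and $t$, there is an odd cycle transversal $U$ of $G$ with
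\[
w(U)\le\frac{w(V(G))-w(s)-w(t)}{2k+1}.
\]
\end{theorem}

\begin{theorem}\label{thm:fractional}
Let $k\ge1$. If $G$ is a planar graph on $n\ge2$ vertices of odd girth at least $2k+3$, then
\[
\chi_f(G)\le\frac{(2k+1)n}{kn+1}<2+\frac1k .
\]
Whenever $n\equiv2\pmod{2k+1}$, some such graph attains the first bound.
\end{theorem}

Thus the supremum of $\chi_f$ over planar graphs of odd girth at least $2k+3$ is exactly $2+1/k$. The same graphs show that Theorem~\ref{thm:main} is sharp.

For cubic graphs one can say more. Hopkins and Staton~\cite{HoSt82} showed that $\frac3{10}n$ edge deletions make any triangle-free cubic graph bipartite. For $3$-connected planar ones, Thomassen~\cite{Tho06} reduced this to $\frac7{24}n+\frac76$ and showed that the leading constant cannot be less than $\frac5{19}$. Cui and Wang~\cite{CuWa09} obtained $\frac9{32}n+\frac9{16}$. We close the gap.

\begin{theorem}\label{thm:cubic}
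Every $3$-connected triangle-free cubic planar graph on $n$ vertices can be made bipartite by deleting at most $\max\{\frac5{19}n,\frac14n+1\}$ edges. For every $n\ge76$ divisible by $38$, some such graph requires $\frac5{19}n$ deletions.
\end{theorem}

The reduction of vertex transversals to $T$-joins in the vertex--face incidence graph is taken from Fiorini, Hardy, Reed and Vetta~\cite{FHRV07} and Kr\'al', Sereni and Stacho~\cite{KSS12}. As in~\cite{FKS12}, we then bound a laminar packing of $T$-cuts. Euler's formula has been used before to count incidences in laminar families of cycles; see Schlomberg~\cite{Sch24}. The closest analogue of Theorem~\ref{thm:main} that we know is the unweighted bound $(n-2)/(g-2)$ of Dreyer, Pinlou and Valicov~\cite{DPV26} on feedback vertex sets of planar digraphs of digirth $g$. The new ingredients here are Lemma~\ref{lem:marking}, which allows arbitrarily many nested cycles through a vertex and hence arbitrary weights, and Lemma~\ref{lem:count}, which transfers it from cycles to $T$-cuts.

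Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:joins} reduces Theorem~\ref{thm:main} to a bound on packings of $T$-cuts. Section~\ref{sec:trees} contains an inequality for non-crossing cycles, which we use in Section~\ref{sec:proof} to prove Theorem~\ref{thm:main}. In Section~\ref{sec:independence} we deduce Theorem~\ref{thm:fractional} and construct the extremal examples. Theorem~\ref{thm:cubic} is proved in Section~\ref{sec:cubic}.

\section{Notation and terminology}\label{sec:notation}

Graphs are finite and simple, apart from duals and one auxiliary multigraph. Bipartite graphs have infinite odd girth. Families may have repeated members, which are counted with multiplicity. We write $w(X)=\sum_{v\in X}w(v)$ and $x^+=\max\{x,0\}$. The \emph{cut} $\delta_H(X)$ consists of the edges of $H$ between $X$ and $V(H)\setminus X$. In a connected graph, a nonempty cut is a \emph{bond} if both of these sets induce connected subgraphs. A family of sets is \emph{laminar} if any two members are nested or disjoint.

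Let $\alpha(G,w)$ be the largest weight of an independent set of $G$, and let $\alpha(G)=\alpha(G,1)$. By linear programming duality~\cite{ScUl97},
\begin{equation}\label{eq:chif}
\chi_f(G)=\max_w\frac{w(V(G))}{\alpha(G,w)},
\end{equation}
where $w$ ranges over the nonzero functions $V(G)\to\mathbb R_{\ge0}$.

Plane graphs are drawn on the sphere, and all curves are piecewise smooth. Let $G$ be a $2$-connected plane graph, so that every face is bounded by a cycle. The set $F(G)$ of faces is the vertex set of the dual $G^*$. A cycle $C$ of $G$ divides $F(G)$ into two \emph{sides}, and it \emph{separates} two faces if they are on different sides. The cycles of $G$ correspond in this way to the bonds of $G^*$. A vertex lies on $C$ if and only if it is incident with faces on both sides. We denote the length of $C$ by $|C|$. A family of cycles is \emph{non-crossing} if, for any two members, some side of the first is disjoint from some side of the second.

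\section{$T$-joins in the incidence graph}\label{sec:joins}

Let $H$ be a connected graph and $T\subseteq V(H)$ a set of even size. A set $J$ of edges is a \emph{$T$-join} if the vertices incident with an odd number of edges of $J$ are exactly those of $T$. A cut $\delta_H(X)$ is a \emph{$T$-cut} if $|X\cap T|$ is odd. Every $T$-join meets every $T$-cut. We use the following min--max theorem of Seymour, in the laminar form given in~\cite{FHRV07}; see also~\cite[Section~3]{FKS12}.

\begin{theorem}[Seymour~\cite{Sey81}]\label{thm:seymour}
Suppose that $H$ is bipartite, and let $M$ be the minimum size of a $T$-join. Then there is a laminar family of $M$ vertex sets whose cuts are pairwise disjoint, inclusion-wise minimal $T$-cuts.
\end{theorem}

Every $T$-cut is a disjoint union of bonds, at least one of which is a $T$-cut. Hence the minimal $T$-cuts are bonds.

Until the end of Section~\ref{sec:proof}, $G$ is a $2$-connected plane graph unless stated otherwise. Its \emph{incidence graph} $R$ is the connected bipartite graph on $V(G)\cup F(G)$ in which each face is joined to the vertices on its boundary. Let $T$ be the set of faces of odd length. Its size is even, since the face lengths sum to $2|E(G)|$. Given weights $w$ on $V(G)$, we give each edge $vF$ of $R$ the \emph{length} $w(v)$.

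\begin{lemma}[cf.~\cite{FHRV07,KSS12}]\label{lem:join}
If $R$ has a $T$-join of length $M$, then $G$ has an odd cycle transversal of weight at most $M/2$.
\end{lemma}

\begin{proof}
Let $J$ be the $T$-join, and let $U$ be the set of vertices of $G$ incident with $J$. Each vertex of $U$ is incident with at least two edges of $J$, so $w(U)\le M/2$. Let $C$ be an odd cycle, and let $X$ consist of the faces and vertices in one of the open discs bounded by $C$. The lengths of these faces have an odd sum, so $\delta_R(X)$ is a $T$-cut and meets $J$. Every edge of this cut has an end on $C$, so $U$ meets $C$.
\end{proof}

Call $X\subseteq V(R)$ an \emph{odd shore} if $|X\cap T|$ is odd and both $R[X]$ and $R-X$ are connected. Both an odd shore and its complement contain a face.

\begin{lemma}\label{lem:packing}
Let $w$ take positive integer values, and let $M$ be the minimum length of a $T$-join of $R$. There is a laminar family of odd shores $X_1,\dots,X_M$ such that each edge $vF$ of $R$ lies in at most $w(v)$ of the cuts $\delta_R(X_i)$.
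\end{lemma}

\begin{proof}
Replace each edge $vF$ by a path with $w(v)$ edges. A cycle of $R$ uses two edges at each vertex of $G$ that it visits, so the resulting graph $H$ is bipartite. Its smallest $T$-join has $M$ edges. Apply Theorem~\ref{thm:seymour} to $H$.

Each bond obtained contains at most one edge of each replacing path. Otherwise the segment between two consecutive such edges would be a whole side of the bond, and it contains no vertex of $T$. Intersecting the sets of the laminar family with $V(R)$ therefore gives odd shores with the required property.
\end{proof}

\section{Trees and non-crossing cycles}\label{sec:trees}

For a tree $S$, let $e(S)$ be its number of edges, and put
\[
\beta(S)=\sum_{\rho\in V(S)}(d_S(\rho)-2)^+ .
\]
Let $S'$ be the subtree formed by the edges of $S$ that are not incident with a leaf. We allow the empty tree, for which $e$, $\beta$ and the diameter are zero. Put $S^{(0)}=S$ and $S^{(j+1)}=(S^{(j)})'$. Note that $S_1\subseteq S_2$ implies $S_1'\subseteq S_2'$.

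\begin{lemma}\label{lem:tree}
Every tree $S$ satisfies $e(S)-\diam S=\sum_{j\ge0}\beta(S^{(j)})$.
\end{lemma}

\begin{proof}
If $e(S)\le1$, both sides vanish. Otherwise $S$ has $\beta(S)+2$ leaves, and they are incident with distinct edges. Thus $e(S')=e(S)-\beta(S)-2$ and $\diam S'=\diam S-2$. The result follows by induction.
\end{proof}

Let $W\subseteq V(G)$. A \emph{marking} of $W$ chooses, for each $v\in W$, two distinct faces incident with $v$, the \emph{marked faces} of $v$. Given a marking and a set $A$ of faces, let $f(A)$ be the number of vertices of $W$ with exactly one marked face in $A$. For a cycle $C$, put $f(C)=f(A)$, where $A$ is either side of $C$.

Only vertices of $C$ can contribute to $f(C)$. The next lemma shows that a single marking can make all but two of them contribute, on average over any non-crossing family.

\begin{lemma}\label{lem:marking}
Let $\mathcal C$ be a non-crossing family of cycles of $G$, and let $s,t$ be distinct vertices. There is a marking of $V(G)\setminus\{s,t\}$ such that
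\[
\sum_{C\in\mathcal C}f(C)\ge\sum_{C\in\mathcal C}(|C|-2).
\]
\end{lemma}

\begin{proof}
We use the usual tree representation of $\mathcal C$. Fix a face, and take the side of each cycle that avoids it. These sides form a laminar family. Order them by inclusion, breaking ties between equal members by a fixed linear order, and add $F(G)$ as a root above all of them. Let $\Theta$ be the resulting tree, and let $\pi$ send each face to the smallest node containing it. Then $\Theta$ has one edge $e_C$ for each $C\in\mathcal C$, and the two sides of $C$ are the preimages under $\pi$ of the two components of $\Theta-e_C$.

For $v\in V(G)$, let $\Theta_v$ be the smallest subtree of $\Theta$ containing the images of the faces incident with $v$. Then $e_C$ is an edge of $\Theta_v$ if and only if $v$ lies on $C$. Hence
\begin{equation}\label{eq:incidences}
\sum_{v\in V(G)}e(\Theta_v)=\sum_{C\in\mathcal C}|C|.
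\end{equation}

We claim that if $I$ is a set of edges of $\Theta$ with a common end $\rho$, then
\begin{equation}\label{eq:euler}
\sum_{v\in V(G)}\bigl(|I\cap E(\Theta_v)|-2\bigr)^+\le2(|I|-2)^+ .
\end{equation}
For each $e_C\in I$, consider the open disc bounded by $C$ that corresponds to the component of $\Theta-e_C$ not containing $\rho$. No two of these discs contain a common face, so they are pairwise disjoint. Let $Z$ be the set of vertices $v$ with $|I\cap E(\Theta_v)|\ge3$. We may assume that $Z\neq\emptyset$, and so $|I|\ge3$. Place a new vertex in each disc, and join it within the disc to the vertices of $Z$ on the boundary. This gives a simple bipartite plane graph on $|I|+|Z|\ge4$ vertices. Therefore
\[
\sum_{v\in Z}|I\cap E(\Theta_v)|\le2(|I|+|Z|)-4,
\]
which is~\eqref{eq:euler}.

Now fix $j\ge0$, and recall that $\Theta_v^{(j)}\subseteq\Theta^{(j)}\cap\Theta_v$. Apply~\eqref{eq:euler} to the set of edges of $\Theta^{(j)}$ at each node $\rho$, and sum over $\rho$. This yields
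\[
\sum_{v\in V(G)}\beta\bigl(\Theta_v^{(j)}\bigr)\le2\beta\bigl(\Theta^{(j)}\bigr).
\]
Summing over $j$ and using Lemma~\ref{lem:tree}, we get
\[
\sum_{v\in V(G)}\bigl(e(\Theta_v)-\diam\Theta_v\bigr)\le2|\mathcal C|-2\diam\Theta\le2|\mathcal C|-\diam\Theta_s-\diam\Theta_t .
\]
By~\eqref{eq:incidences}, this says that
\[
\sum_{v\ne s,t}\diam\Theta_v\ge\sum_{C\in\mathcal C}(|C|-2).
\]

Every leaf of $\Theta_v$ is the image of a face incident with $v$. So for each $v\neq s,t$ we can mark two distinct faces whose images are at distance $\diam\Theta_v$. Exactly $\diam\Theta_v$ members of $\mathcal C$ separate these two faces. Hence $\sum_{C}f(C)=\sum_{v\ne s,t}\diam\Theta_v$, as required.
\end{proof}

\section{Packing $T$-cuts in the incidence graph}\label{sec:proof}

The faces of an odd shore need not be bounded by a single cycle, since their boundary may pass through a vertex several times. We split the boundary into cycles and show that each additional cycle costs at most two in our count. In a triangle-free graph, Lemma~\ref{lem:marking} repays this cost.

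For $Y\subseteq V(R)$, the \emph{regions} of $Y$ are the vertex sets of the components of $G^*[Y\cap F(G)]$. Let $X$ be an odd shore, $K$ a region of $X$, and $L$ the vertex set of a component of $G^*-K$. Since $G^*$ is connected, every component of $G^*-K$ has a neighbour in $K$, and so $G^*-L$ is connected. Hence $L$ is a side of a cycle of $G$. Let $\mathcal C(X)$ be the family of these cycles, with one member for each pair $(K,L)$.

\begin{lemma}\label{lem:cycles}
For every odd shore $X$, the family $\mathcal C(X)$ contains an odd cycle. If $X_1,\dots,X_M$ is a laminar family of odd shores, then $\mathcal C(X_1),\dots,\mathcal C(X_M)$ together form a non-crossing family.
\end{lemma}

\begin{proof}
The cut $\delta_{G^*}(X\cap F(G))$ has odd size, because $|X\cap T|$ is odd. It is the disjoint union of the cuts $\delta_{G^*}(K)$, and each of these is the disjoint union of the corresponding bonds $\delta_{G^*}(L)$. So one of these bonds has odd size.

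For the second statement, consider two pairs $(K,L)$ and $(K',L')$. By laminarity, $K$ and $K'$ are nested or disjoint. If $K\subseteq K'$, then $L'$ is connected and avoids $K$, so it is contained in $L$ or disjoint from $L$. The case $K'\subseteq K$ is symmetric.

Suppose that $K\cap K'=\emptyset$. Let $L_0$ be the component of $G^*-K$ containing $K'$, and $L_0'$ the component of $G^*-K'$ containing $K$. The set $F(G)\setminus L_0$ is connected, contains $K$ and avoids $K'$, so it lies in $L_0'$. If $L\ne L_0$, then $L\subseteq L_0'$, and so $L$ is contained in $L'$ or disjoint from $L'$. The case $L'\ne L_0'$ is symmetric. If $L=L_0$ and $L'=L_0'$, then their complements are disjoint. In every case the two cycles have disjoint sides.
\end{proof}

Fix a marking of a set $W\subseteq V(G)$. Let $R^+$ be obtained from $R$ by adding the edges of $G^*$. A \emph{link} of $Y\subseteq V(R)$ is a vertex of $W\cap Y$ whose marked faces lie in two different regions of $Y$.

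\begin{lemma}\label{lem:links}
If $R^+-Y$ is connected and $Y$ has $a\ge1$ regions, then $Y$ has at most $a-1$ links.
\end{lemma}

\begin{proof}
Regard each link as an edge joining the two regions that contain its marked faces. We show that this multigraph is a forest. Suppose that it has a cycle, with distinct regions $K_1,\dots,K_r$ and distinct links $v_1,\dots,v_r$, where $r\ge2$ and $v_i$ joins $K_i$ to $K_{i+1}$, with indices modulo $r$.

The faces of $K_i$, together with the interiors of the edges between two such faces, form a connected open set. These $r$ sets are pairwise disjoint. Join $v_{i-1}$ to $v_i$ by an arc through the $i$th set, starting and ending in the marked faces. The arcs form a simple closed curve $\gamma$.

Let $\Omega$ be the union of the faces outside $Y$, the vertices outside $Y$, and the interiors of the edges with both incident faces outside $Y$. Then $\Omega$ is disjoint from $\gamma$, and it is connected because $R^+-Y$ is connected.

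The marked faces of $v_1$ divide the remaining faces around $v_1$ into two intervals. Each interval contains a face outside $Y$, as otherwise the marked faces would lie in the same region. Near $v_1$, these two faces lie on opposite sides of $\gamma$. Both are contained in $\Omega$, a contradiction.
\end{proof}

Call an edge $vF$ of $R$ \emph{marked} if $v\in W$ and $F$ is a marked face of $v$. Let $m(X)$ be the number of marked edges in $\delta_R(X)$.

\begin{lemma}\label{lem:count}
Every odd shore $X$ satisfies
\[
m(X)-2\ge\sum_{C\in\mathcal C(X)}(f(C)-2).
\]
\end{lemma}

\begin{proof}
Let $K_1,\dots,K_a$ be the regions of $X$. We compare the contributions of a vertex $v\in W$ to $m(X)$ and to $\sum_if(K_i)$. If exactly one marked face of $v$ is in $X$, then $v$ contributes $1$ to both. If neither is in $X$, or both are in the same region, then $v$ contributes $0$ to the sum. If they are in different regions, then $v$ contributes $2$ to the sum. In this last case it also contributes $2$ to $m(X)$, unless it is a link of $X$. Since $R-X$ is connected, Lemma~\ref{lem:links} gives $m(X)\ge\sum_if(K_i)-2(a-1)$, that is,
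\begin{equation}\label{eq:regions}
m(X)-2\ge\sum_{i=1}^a(f(K_i)-2).
\end{equation}

Now let $K$ be a region of $X$, and put $Y=V(R)\setminus K$. Then $R^+-Y=G^*[K]$ is connected, and the regions of $Y$ are the components $L_1,\dots,L_b$ of $G^*-K$, where $b\ge1$. A link of $Y$ contributes $2$ to $\sum_jf(L_j)$ and $0$ to $f(K)$. Since $W\subseteq Y$, every other vertex of $W$ contributes equally to both. By Lemma~\ref{lem:links},
\[
f(K)-2\ge\sum_{j=1}^b(f(L_j)-2).
\]
Substituting this into~\eqref{eq:regions} proves the lemma.
\end{proof}

We can now prove the $T$-join form of the main theorem.

\begin{theorem}\label{thm:join}
Let $k\ge1$, let $G$ be a $2$-connected plane graph of odd girth at least $2k+3$, let $w\colon V(G)\to\mathbb R_{\ge0}$, and let $s,t$ be distinct vertices. Then the minimum length $M$ of a $T$-join of $R$ satisfies
\[
(2k+1)M\le2\,w(V(G)\setminus\{s,t\}).
\]
\end{theorem}

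\begin{proof}
Both sides are continuous and positively homogeneous in $w$, so we may assume that $w$ takes positive integer values. Take $X_1,\dots,X_M$ from Lemma~\ref{lem:packing}, and let $\mathcal C$ consist of all members of $\mathcal C(X_1),\dots,\mathcal C(X_M)$. By Lemma~\ref{lem:cycles}, $\mathcal C$ is non-crossing and has at least $M$ odd members. Every cycle of $G$ has length at least $4$, and every odd cycle has length at least $2k+3$, so
\begin{equation}\label{eq:lengths}
\sum_{C\in\mathcal C}(|C|-4)\ge(2k-1)M.
\end{equation}

Mark $W=V(G)\setminus\{s,t\}$ as in Lemma~\ref{lem:marking}. Each $v\in W$ is incident with two marked edges, and each of them lies in at most $w(v)$ of the cuts $\delta_R(X_i)$. Using Lemma~\ref{lem:count}, Lemma~\ref{lem:marking} and~\eqref{eq:lengths} in turn, we obtain
\begin{align*}
2w(W)\ge\sum_{i=1}^Mm(X_i)&\ge2M+\sum_{C\in\mathcal C}(f(C)-2)\\
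&\ge2M+\sum_{C\in\mathcal C}(|C|-4)\ge(2k+1)M.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be any planar graph of odd girth at least $2k+3$. We may assume that it has at least three vertices. Add edges to make it a $2$-connected plane graph, and replace each added edge by a path of length $2k+3$ whose inner vertices have weight zero. The odd girth is still at least $2k+3$. Theorem~\ref{thm:join} and Lemma~\ref{lem:join} give a transversal of the new graph with the required weight. Its intersection with $V(G)$ is a transversal of $G$.
\end{proof}

The transversal is read off from one minimum-length $T$-join, so for rational weights it can be found in polynomial time.

\section{Independent sets and fractional colourings}\label{sec:independence}

For $k=1$ and unit weights, the following corollary is the bound of Steinberg and Tovey.

\begin{corollary}\label{cor:weighted}
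Under the hypotheses of Theorem~\ref{thm:main},
\[
\alpha(G,w)\ge\frac{k\,w(V(G))+\frac12\bigl(w(s)+w(t)\bigr)}{2k+1}.
\]
\end{corollary}

\begin{proof}
Take $U$ from Theorem~\ref{thm:main}. One of the two colour classes of $G-U$ has weight at least $\frac12(w(V(G))-w(U))$.
\end{proof}

The extremal examples come from lengthening the $5$-cycles in the construction of Jones~\cite{Jon85}.

\begin{proposition}\label{prop:examples}
For all $k\ge1$ and $j\ge0$, there is a planar graph $G_j$ of odd girth at least $2k+3$ with $(2k+1)j+2$ vertices and $\alpha(G_j)\le kj+1$.
\end{proposition}

\begin{proof}
Take $G_0=K_2$ and $G_1=C_{2k+3}$. For $j\ge1$, we maintain a path $xpqy$ in $G_j$ in which $p$ and $q$ have degree two. To form $G_{j+1}$, delete $p$ and $q$, add a cycle $D$ of length $2k+3$ with consecutive vertices $u_1,z,u_2$, and add the edges $xu_1$, $xu_2$ and $yz$. This increases the number of vertices by $2k+1$. The graph is planar: replace the old path by the $4$-cycle $xu_1zu_2$ and the edge $zy$, and draw the rest of $D$ inside the $4$-cycle. The other $2k$ vertices of $D$ have degree two, so the construction can be repeated.

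A cycle that meets $D$ and avoids the edge $yz$ has length $4$ or $2k+3$. A cycle through $yz$ contains a path from $x$ to $y$ through $D$, of length $3$ or $2k+4$. In the first case $G_j$ has a cycle of the same length, and in the second the cycle is longer than $2k+3$. So the odd girth remains at least $2k+3$.

Let $I$ be independent in $G_{j+1}$. If $x,y\in I$, then $I$ avoids $u_1,z,u_2$, so $|I\cap V(D)|\le k$; moreover $I\setminus V(D)$ is independent in $G_j$. Otherwise $|I\cap V(D)|\le k+1$, and $I\setminus V(D)$ remains independent in $G_j$ after adding one of $p$ and $q$. In both cases $|I|\le\alpha(G_j)+k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
Given $w$, let $s$ and $t$ be two heaviest vertices. Then $\frac12(w(s)+w(t))\ge w(V(G))/n$, and Corollary~\ref{cor:weighted} gives
\[
\alpha(G,w)\ge\frac{kn+1}{(2k+1)n}\,w(V(G)).
\]
The upper bound follows from~\eqref{eq:chif}. If $n=(2k+1)j+2$, then $kn+1=(2k+1)(kj+1)$. Hence $\chi_f(G_j)\ge n/\alpha(G_j)\ge(2k+1)n/(kn+1)$.
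\end{proof}

Every odd cycle transversal of $G_j$ has at least $n-2\alpha(G_j)\ge j=(n-2)/(2k+1)$ vertices, so Theorem~\ref{thm:main} is sharp too. For the independence number we get the exact answer at every order.

\begin{corollary}
Let $k\ge1$ and $n\ge2$. The minimum independence number of a planar graph on $n$ vertices of odd girth at least $2k+3$ is $\lceil(kn+1)/(2k+1)\rceil$.
\end{corollary}

\begin{proof}
The lower bound is Corollary~\ref{cor:weighted} with unit weights. Write $n=(2k+1)j+2+r$ with $0\le r\le2k$. The disjoint union of $G_j$ and a path on $r$ vertices has independence number at most $kj+1+\lceil r/2\rceil$. This equals the stated value, because $\lceil kr/(2k+1)\rceil=\lceil r/2\rceil$ in this range.
\end{proof}

Theorem~\ref{thm:fractional} implies that every planar graph of odd girth at least $2k+3$ maps to the Kneser graph $K((2k+1)c,kc)$ for some positive integer $c$ depending on the graph. Naserasr's conjecture is that $c=1$ suffices, and our argument does not give this.

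\section{Maximum cuts in cubic planar graphs}\label{sec:cubic}

For unit weights we can use a more explicit form of Theorem~\ref{thm:seymour}.

\begin{theorem}[Frank, Seb\H o and Tardos~\cite{FST84}]\label{thm:fst}
Let $H$ be a connected bipartite graph, $A$ one of its colour classes, and $T\subseteq V(H)$ a set of even size. For $X\subseteq A$, let $q(X)$ be the number of components of $H-X$ that contain an odd number of vertices of $T$. The minimum size of a $T$-join equals the maximum of $\sum_{X\in\mathcal P}q(X)$ over all partitions $\mathcal P$ of $A$.
\end{theorem}

Let $G$ be a $3$-connected triangle-free cubic plane graph on $n$ vertices. For a subgraph $B$ of $G$, let $o(B)$ be the number of faces of $B$ whose boundary walks have odd total length.

\begin{lemma}\label{lem:blocks}
If $B\ne G$ is a $2$-connected induced subgraph of $G$ with $h$ vertices, then $o(B)\le\frac{10}{19}h$.
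\end{lemma}

\begin{proof}
Let $d$ be the number of vertices of degree two in $B$. Then $d=|\delta_G(V(B))|\ge3$. The graph $B$ has $(3h-d)/2$ edges and $(h-d)/2+2$ faces. So $o(B)\le h/2$, unless $d=3$ and all $(h+1)/2$ faces of $B$ are odd. In that case it suffices to show that $h\ge19$. The number of odd faces is even, so $h\equiv3\pmod4$.

Each component of $G-V(B)$ sends at least three edges to $B$, so there is only one component. It lies in a face of $B$ bounded by a cycle $C$, which contains the three vertices of degree two. The other $(h-1)/2$ faces of $B$, which we call \emph{inner}, are faces of $G$ of length at least five. Summing face lengths gives $3h-3\ge|C|+\frac52(h-1)$, so
\[
h\ge2|C|+1.
\]
As $C$ is odd, we are done unless $|C|\in\{5,7\}$.

If $|C|=5$, then $V(B)\setminus V(C)$ is nonempty and at most two edges leave it, contrary to $3$-connectivity. If $|C|=7$ and $h<19$, then $h=15$ and there are seven inner faces. Only four vertices of $C$ have degree three in $B$, so at most four inner faces meet $C$. Hence three inner faces have all their vertices among the eight vertices of $V(B)\setminus V(C)$. But two faces of a $3$-connected plane graph share at most two vertices, so three inner faces cover at least $15-6=9$ vertices. This is a contradiction.
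\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Apply Theorem~\ref{thm:fst} to the incidence graph $R$, with $A=V(G)$ and $T$ the set of odd faces. We obtain a partition $\mathcal P$ of $V(G)$ and a $T$-join with $M=\sum_{X\in\mathcal P}q(X)$ edges. If $\mathcal P=\{V(G)\}$, then $M=|T|\le\frac12n+2$.

Suppose otherwise, and let $X\in\mathcal P$. Every edge of $G$ outside $G[X]$ has an end outside $X$, and this end connects the two faces at the edge in $R-X$. Hence the faces and vertices of $G$ lying in one face of $G[X]$ form one component of $R-X$. Summing face lengths within each component shows that $q(X)=o(G[X])$.

Delete the bridges of $G[X]$, and then the isolated vertices. This changes neither the number of faces nor their parities. Since $G$ is cubic, the remaining components $B_1,\dots,B_r$ are $2$-connected induced subgraphs of $G$. Each face of their union is bounded by facial cycles of the $B_i$, and each face of each $B_i$ supplies its boundary to exactly one face of the union. So, by Lemma~\ref{lem:blocks},
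\[
q(X)\le\sum_{i=1}^ro(B_i)\le\tfrac{10}{19}|X|.
\]
Summing over $\mathcal P$ gives $M\le\frac{10}{19}n$.

In either case, Lemma~\ref{lem:join} yields an odd cycle transversal $U$ with $|U|\le\max\{\frac5{19}n,\frac14n+1\}$. Take a bipartition of $G-U$ and insert the vertices of $U$ one at a time, each into a class that so far contains at most one of its neighbours. At most $|U|$ edges end up inside a class, and deleting them makes $G$ bipartite.

For completeness we verify sharpness; the constant $\frac5{19}$ in the lower bound is due to Thomassen~\cite{Tho06}. Take a $3$-connected cubic planar graph on $n/19$ vertices, and replace each vertex by a copy of the dodecahedron minus a vertex, attaching the three edges to the three vertices of degree two. The result is $3$-connected, triangle-free, cubic and planar. Each copy, as a plane graph on its own, has ten odd faces. Deleting an edge reduces this number by at most two, so at least five edges must be deleted from each copy.
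\end{proof}

\end{document}
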